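\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfd}{\mathfrak{D}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cone}{\overline{V}_+}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vp}{\vec{p}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
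\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Cs}{C_{\sharp}}
\newcommand{\Cf}{C_{\flat}}
\DeclareMathOperator*{\av}{av}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1. }}
\newcommand{\eop}{$\Box$\medskip}

\begin{document}
\title{Energetically Accessible Vacua in Two Space Dimensions:
Asymptotic Uniqueness, Purity and Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an irreducible, Poincar\'e covariant local theory with positive energy in
$s\geq2$ space dimensions, all normal states are shown to approach one and the
same pure vacuum state under large spacelike and lightlike translations. Neither a
phase space condition nor a mass gap is assumed. The main case is $s=2$, where the
statement is false without Lorentz covariance and where further vacua may be
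accessible with finite energy. We prove that the extremal ones form a compact,
connected set at each energy. Thus the accessible vacuum is either unique or belongs
to a continuum. Both alternatives occur under the compactness condition of
Fredenhagen and Hertel.
\end{abstract}

\section{Introduction}

It is an old question whether a positive energy representation of the local
observables determines a vacuum state \cite{BHS,Bor}. The obvious candidate is the
limit of a physical state which is moved to infinity. Such limits have been
constructed from a complete particle interpretation \cite{AH}, from an isolated mass
hyperboloid \cite{BF} and from asymptotic commutativity in time \cite{BW}. The last
reference also shows that the asymptotic vacuum structure can be complicated in
general. Dybalski approached the problem by phase space conditions
\cite{Dy1,Dy2,Dy3}. The main theorem of \cite{Dy3} says that under his
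Condition~$\Cf$ only one vacuum state is accessible with finite energy, and that this
state is pure.

Here we determine what remains of this theorem when Condition $\Cf$ is dropped.
Purity survives in all dimensions $s\geq 2$, and so does the uniqueness of the vacuum
seen at infinity. Uniqueness among all accessible states can fail for $s=2$, and we
show that it can fail in only one way: the vacuum must belong to a continuum of
accessible vacua.

We keep the framework of \cite{Dy3}. To the open, bounded regions
$\mco\subset\real^{s+1}$, $s\geq2$, there are assigned von Neumann algebras
$\mfa(\mco)$ on a Hilbert space $\hil$, subject to isotony and locality. The
$C^*$-algebra $\mfa$ which they generate acts irreducibly. The net is covariant under
a strongly continuous unitary representation $U$ of the proper orthochronous
Poincar\'e group, with adjoint action $\al$, and the energy-momentum spectrum lies in
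$\cone$. We write $A(x)=\al_x(A)$, $\varphi_x=\varphi\circ\al_x$ and
$\|\varphi\|_\mco=\|\varphi|_{\mfa(\mco)}\|$. The spectral projection of the
Hamiltonian $H$ for $[0,E]$ is $P_E$, and $\T_E$ is the space of normal functionals
supported by $P_E$, with unit ball $\T_{E,1}$. A vacuum state is a translationally
invariant state whose GNS translations are continuous and have spectrum in $\cone$.

A state is \emph{energetically accessible} if it lies in the weak$^*$ closure of some
$\T_{E,1}$. For $E\geq\inf\mathrm{sp}\,H$ we denote by $\V_E$ the set of states which
are invariant under space translations and lie in the weak$^*$ closure of $\T_{E',1}$
for every $E'>E$. This set is convex and weak$^*$ compact. Its extreme points form
the set $\Ex_E$, which we equip with the weak$^*$ topology.

Two phase space conditions appear in \cite{Dy3}. The first is due to Fredenhagen and
Hertel, see \cite{BP}. The second refers to a state $\om_0$, chosen among the limit
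points as $L\to\infty$ of the averages of $\om_x$, $\om$ a normal state, over
$|x^0|\leq L^\eps$, $|\vx|\leq L$, where $0<\eps<1$. We quote it in the equivalent
form derived in Sections 2 and 3 of \cite{Dy3}.
\begin{enumerate}
\item[] {\bf Condition} $\Cs$. For all $E$ and all double cones $\mco$, the
restriction map $\T_E\to\mfa(\mco)^*$ is a norm limit of maps of finite rank.
\item[] {\bf Condition} $\Cf$. Condition $\Cs$ holds. Moreover, given $E$ and $\mco$,
for all sufficiently large $N$
\begin{equation}\label{flat}
\lim_{\delta\to\infty}\sup\|P_EA_1(\vx_1)\cdots A_N(\vx_N)P_E\|=0,
\end{equation}
where the supremum is over $A_i\in\mfa(\mco)_1\cap\ker\om_0$ and over points at mutual
distances at least $\delta$.
\end{enumerate}
In this notation, Dybalski's theorem states that Condition $\Cf$ implies
$\V_E=\{\om_0\}$ and purity of $\om_0$. Our main result assumes neither condition.

\begin{theorem}\label{main}
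Let $s\geq2$. There is a locally normal state $\om_0$ on $\mfa$ with the following
properties.
\begin{enumerate}
\item[(a)] For every normal state $\om$ and every double cone $\mco$,
\begin{equation}
\|\om_x-\om_0\|_\mco\to0\quad\text{as }x\to\infty\text{ in the region }|\vx|\geq|x^0|.
\end{equation}
In particular, the above averages converge to $\om_0$.
\item[(b)] $\om_0$ is a pure, Poincar\'e invariant vacuum state.
\item[(c)] For every $E\geq\inf\mathrm{sp}\,H$ the set $\Ex_E$ is compact and
connected, and it contains $\om_0$. If $s\geq3$, then $\V_E=\{\om_0\}$.
\end{enumerate}
\end{theorem}

\noindent Part (a) includes the lightlike directions, which were left open in
\cite{Dy3} even under Condition $\Cf$. For $s\geq3$ the theorem follows quite
directly from the energy bounds of Section~\ref{bounds}, and we include this case
because it costs little. Our subject is $s=2$, where these bounds are scale invariant
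and give no convergence. In this dimension part (c) yields a necessary and sufficient
condition for uniqueness.

\begin{corollary}\label{criterion}
Let $s=2$ and assume Condition $\Cs$. Then every $\Ex_E$ consists of pure vacuum
states, and the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\om_0$ is the only accessible state invariant under space translations.
\item[(b)] $\om_0$ is weak$^*$ isolated among the accessible pure vacuum states.
\item[(c)] There are at most countably many accessible pure vacuum states.
\end{enumerate}
\end{corollary}

\noindent For instance, a finite degeneracy of the vacuum is never accessible. The
next theorem shows that these results are sharp. Its first part confirms the
suspicion, expressed in \cite{Dy3}, that Condition $\Cs$ does not imply uniqueness.
Its last part answers another question left open there.

\begin{theorem}\label{examples}
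\begin{enumerate}
\item[(a)] For $s=2$ there is a theory satisfying Condition $\Cs$ in which $\Ex_0$
contains a circle of pure vacuum states.
\item[(b)] For $s=2$, Theorem \ref{main}\,(a) is false if only the translations are
required to be unitarily implemented.
\item[(c)] Massless scalar free field theory violates Condition $\Cf$ for all
$s\geq2$.
\end{enumerate}
\end{theorem}

The idea behind part (a) of Theorem \ref{main} is the following. If a local observable
has no limit at infinity, then it has gradients far above the level of quantum noise
at arbitrarily large scales. Such a gradient singles out a direction in spacetime. On
the other hand, by irreducibility, distant measurements cannot distinguish a state
from its Lorentz transforms. These two facts are incompatible, because the Lorentz
group contains a free group which expands all vectors on average. This expansion is
familiar from Furstenberg's theory of random matrix products \cite{Fu}. Our starting
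inequality, Lemma \ref{basic}, is a passivity argument in the spirit of \cite{PW}.
The closest earlier estimates are those of the harmonic analysis of local operators
\cite{Bu,He}; a scalar form of Lemma \ref{gradient} was announced for the massless
free field, $s\geq3$, in \cite{Dy2}.

Section \ref{bounds} contains the energy bounds. In Section \ref{ergodic} we prove
that spatial averages of local operators converge. Theorem \ref{main} and its
corollary are derived in Section \ref{vacuum}, and Theorem \ref{examples} in Section
\ref{free}. After the Conclusions, two Appendices supply the proofs of technical
lemmas.

\section{Energy Bounds for Spatial Averages}\label{bounds}

Let $\mfd$ be the $*$-algebra of strictly local operators $A$ for which
$x\mapsto A(x)$ is smooth in norm. We call $\K\subset\mfd$ \emph{bounded} if its
elements are self-adjoint, are localized in a common double cone, and have uniformly
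bounded derivatives of each order (including order zero). In what follows $A$ ranges
over such a set. Constants $C$ may depend on $\K$, on energy bounds and on fixed
functions, but not on the scales $r,\rho,R$. The dot between spacetime vectors is the
Minkowski product and $|\cdot|$ is the Euclidean norm. For $w\in\cone$ we write
$U(tw)=e^{itH_w}$, so that $H_w\geq0$, and $\pa_wZ=i[H_w,Z]$. The derivatives along the
basis vectors $e_\mu$ are denoted by $\pa_\mu$. The symbol $\av$ stands for the mean
value.

We fix $g\in C_0^\infty(\real^s)$ with $g\geq0$, $\int g=1$ and put, for
$k\in L^1(\real^s)$,
\begin{equation}
A_r[k]=\int d^sx\,k(\vx)A(r\vx),\qquad A_r=A_r[g].
\end{equation}
For test functions $h$, integration by parts gives
\begin{equation}\label{parts}
r\pa_iA_r[h]=-A_r[\pa_ih],\qquad r\frac{d}{dr}A_r[h]=-\sum_{i=1}^sA_r[\pa_i(x^ih)].
\end{equation}
By locality, for $A,A'\in\K$,
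\begin{equation}\label{comm}
\|[A_r[k],A'_{r'}[k'](te_0)]\|\leq C(1+|t|)^s\,r'^{-s}\|k\|_1\|k'\|_\infty .
\end{equation}

\begin{lemma}\label{basic}
Let $Z=\int d^sx\,u(\vx)A^{\vx}(\vx)$, where $u$ is real, bounded and compactly
supported, and $\vx\mapsto A^{\vx}\in\K$ is piecewise constant. Then, for $w\in\cone$:
\begin{enumerate}
\item[(a)] $\|e^{iZ}H_we^{-iZ}-H_w+\pa_wZ\|\leq C|w|\,\|u\|_2^2$,
\item[(b)] $\pm\pa_wZ\leq C|w|^{1/2}\|u\|_2(1+H_w)$ \ and \
$\pm\pa_\mu Z\leq C(H+\|u\|_2^2)$,
\item[(c)] $\|\pa_\mu Z\,\Psi\|\leq C\|u\|_2\|(1+H)^{3/2}\Psi\|$.
\end{enumerate}
\end{lemma}
\pf Locality and Young's inequality give $\|[Z,\pa_wZ]\|\leq C|w|\|u\|_2^2$. Since $Z$
is differentiable in norm, $e^{iZ}$ preserves the domain of $H_w$, and
\[
e^{iZ}H_we^{-iZ}=H_w-\int_0^1dt\,e^{itZ}(\pa_wZ)e^{-itZ}.
\]
This implies (a). The left-hand side is positive, so
$\pm\pa_wZ\leq H_w+C|w|\|u\|_2^2$. Rescaling $u$ we get the first bound in (b). The
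second follows from $e_i=(e_0+e_i)-e_0$ and $H_{e_0+e_i}\leq2H$.

For (c) we note a general fact. If $Y=Y^*$ and $\pa_wY$ are bounded, with
$\pm Y\leq a(1+H_w)$ and $\pm\pa_wY\leq b(1+H_w)$, then
\begin{equation}\label{cube}
\|Y\Psi\|\leq(a+b)\|(1+H_w)^{3/2}\Psi\|.
\end{equation}
Indeed, $Q=(1+H_w)^{-1/2}$ satisfies $YQ^3=Q(QYQ)+Q(Q[H_w,Y]Q)Q^2$. We apply this to
$Y=\pa_\mu Z$ and $w=e_0$. Rescaling the second bound in (b), for $Z$ and for
$\pa_0Z$, shows that one can take $a,b\leq C\|u\|_2$. \eop

Smoothness is no restriction on functionals of bounded energy. For $\varphi\in\T_E$
the Fourier transform of $x\mapsto\varphi(B(x))$ is supported in a fixed compact set.
Choose a real $f\in C_0^\infty(\real^{s+1})$, $\int f=1$, whose Fourier transform has
no zeros on this set, and a Schwartz function $f_1$ such that convolution with $f_1*f$
acts as the identity on functions with such Fourier support. Then
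$\varphi'=\int f_1(x)\varphi_x\,d^{s+1}x\in\T_E$ satisfies
\begin{equation}\label{smooth}
\varphi(B)=\varphi'(B(f)),\qquad \|\varphi'\|\leq C\|\varphi\|,\qquad
B(f):=\int d^{s+1}x\,f(x)B(x),
\end{equation}
for all bounded $B$. The operators $B(f)$ with $B=B^*\in\mfa(\mco)_1$ form a bounded
subset of $\mfd$.

\begin{lemma}\label{gradient}
For every state $\om\in\T_E$, every double cone $\mco$ and all $t$,
\begin{equation}
\int d^sx\,\|\pa_i\om_{(t,\vx)}\|_\mco^2\leq C .
\end{equation}
\end{lemma}
\pf We may take $t=0$. By (\ref{smooth}) and Lemma \ref{basic}\,(c),
$|\int d^sx\,u(\vx)(\pa_i\om_{\vx})(B^{\vx})|\leq C\|u\|_2$ for all real step functions
$u$ and all piecewise constant, self-adjoint $B^{\vx}\in\mfa(\mco)_1$. The hermitian
functional $\pa_i\om_{\vx}$ is norm continuous in $\vx$. Taking the supremum over
$B^{\vx}$, and then over $u$, gives the claim. \eop

We also need a gradient bound for fluctuations. It is proved in Appendix \ref{appA}.

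\begin{lemma}\label{fluct}
Let $h\in C_0^\infty(\real^s)$ be real. For unit vectors $\Psi\in P_E\hil$ and
$1\leq\rho\leq R$,
\begin{equation}\label{fluct1}
\av_{|\vx|\leq R}\|A_\rho[\pa_ih](\vx)\Psi\|^2\leq C\big(\rho^2/R^2+1/\rho\big).
\end{equation}
\end{lemma}
\noindent By (\ref{parts}) and Minkowski's inequality, it follows that for
$1\leq\rho\leq\rho'\leq R$
\begin{equation}\label{poincare}
\av_{|\vx|\leq R}\|(A_\rho-A_{\rho'})(\vx)\Psi\|^2\leq C\big(\rho'^2/R^2+1/\rho\big).
\end{equation}
The last lemma of this section concerns functions of averages.

\begin{lemma}\label{chain}
Let $\chi$ be smooth, and let $X,X',X_t$ be self-adjoint operators from a fixed ball,
with $X_t$ differentiable in norm. Then:
\begin{enumerate}
\item[(a)] $\|\frac{d}{dt}\chi(X_t)-\chi'(X_t)\dot X_t\|\leq C\|[X_t,\dot X_t]\|$,
\item[(b)] $\|(\chi(X)-\chi(X'))\Psi\|\leq C(\|(X-X')\Psi\|+\|[X,X']\|)$ for
$\|\Psi\|=1$,
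\item[(c)] $\|(I-P_{E'})\chi(A_\rho)P_E\|\leq C/\rho$ for $E'>E$ and $\rho\geq1$.
\end{enumerate}
\end{lemma}
\pf We may assume $\chi\in C_0^\infty$. By Duhamel's formula,
$\frac{d}{dt}e^{ipX_t}$ differs from $ipe^{ipX_t}\dot X_t$ by at most
$p^2\|[X_t,\dot X_t]\|$. Fourier inversion gives (a), and (b) is (a) applied to the
segment from $X'$ to $X$. Next, $\|[A_\rho,\pa_0A_\rho]\|\leq C\rho^{-s}$ by
(\ref{comm}), and $\|\pa_0A_\rho P_E\|\leq C\rho^{-s/2}$ by Lemma \ref{basic}\,(c).
Hence $\|[H,\chi(A_\rho)]P_E\|\leq C/\rho$. The operator $Y$ in (c) therefore obeys
$E'\|Y\|\leq\|HY\|\leq E\|Y\|+C/\rho$. \eop

\section{Convergence of Spatial Averages}\label{ergodic}

Let $\mco_\rho$ be the double cone of radius $\rho$ centered at the origin. For any two
normal states
\begin{equation}\label{tail}
\lim_{\rho\to\infty}\sup\{|\om(Z)-\om'(Z)|\,:\,Z\in\mfa(\mco_\rho)',\ \|Z\|\leq1\}=0,
\end{equation}
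since weak limit points of such operators commute with $\mfa$ and are thus multiples
of $I$. The aim of this section is the following ergodic theorem.

\begin{theorem}\label{ergthm}
There is a linear functional $\om_0$ on $\mfd$ such that, for all $k\in L^1(\real^s)$
and $\Psi\in\hil$,
\begin{equation}
\lim_{r\to\infty}\Big\|\Big(A_r[k]-\om_0(A)\int k\Big)\Psi\Big\|=0,
\end{equation}
uniformly for $A$ in bounded subsets of $\mfd$. If $s\geq3$, then also
$\|(A_r-\om_0(A))P_E\|\leq Cr^{1-s/2}$.
\end{theorem}

Lemma \ref{basic}\,(c) gives $\|A_r[\pa_ih]P_E\|\leq Cr^{1-s/2}$. For $s\geq3$ this is
summable over the scales $r_j=2^j$. For $s=2$ summability is replaced by the next
statement.

\begin{proposition}\label{key}
Let $s=2$, $\vec a\neq0$, and let $h$ be a real test function supported in the disc
$|\vx-\vec a|\leq|\vec a|/10$. Put $S=\sum_{j=J}^{J'}A_{r_j}[\pa_ih]$. Then, for all
$t\in\real$ and $\Psi\in\hil$, we have $\|(e^{itS}-I)\Psi\|\to0$ as $J\to\infty$,
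uniformly in $J'\geq J$ and $A\in\K$.
\end{proposition}

The proof uses an unsharp joint measurement of the three components of the gradient
of $A_r[h]$. It is described in the following lemma, which is proved in Appendix
\ref{appB}. Here $\|\ga\|$ is the Euclidean operator norm of a Lorentz transformation.

\begin{lemma}\label{measurement}
Let $s=2$ and $r\geq1$. There are positive operators $F_r(y)$, $y\in\real^3$, norm
continuous in $y$, localized in the $Cr^{1/2}$-neighborhood of
$\{0\}\times r\,\mathrm{supp}\,h$ and satisfying $\int d^3y\,F_r(y)=I$, such that:
\begin{enumerate}
\item[(a)] $\|\int d^3y\,e^{ity^i}F_r(y)-e^{itA_r[\pa_ih]}\|\leq C|t|r^{-1/4}$ for
$i=1,2$.
\item[(b)] For unit vectors $\Psi\in P_E\hil$ and Lorentz transformations $\ga$ with
$\|\ga\|\leq r^{1/4}$,
\[
\int d^3y\,|\ga y|^2\,(\Psi|\al_\ga(F_r(y))\Psi)\leq C\|\ga\|.
\]
\end{enumerate}
\end{lemma}

\noindent The exponent of $\|\ga\|$ in (b) is essential. If the outcome $y$ did not
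depend on $\ga$, the left-hand side would typically grow like $\|\ga\|^2$.\medskip

\pfof{Proposition \ref{key}} It suffices to consider a unit vector $\Psi\in P_E\hil$.

\smallskip\noindent\emph{Step 1: A free group of boosts.}
We identify $\nu\in S^1$ with the light ray through $\ell_\nu=(1,\nu)$, so that the
Lorentz group acts on $S^1$. Let $\I_0$ be the arc of directions whose angle with
$\vec a$ is less than $2\pi/3$. Outside $\I_0$ we choose sixteen disjoint closed arcs
$\I_m$, $m=\pm1,\dots,\pm8$, and denote by $\ell_m$ the lightlike vectors belonging to
their midpoints. Let $\si_m=\si_{-m}^{-1}$ be the boost which multiplies $\ell_{\pm m}$
by $e^{\pm\theta}$ and fixes their orthogonal complement. Uniformly in $\theta>0$,
\begin{equation}\label{boost}
\si_mz=e^{\theta}\,\frac{\ell_{-m}\cdot z}{\ell_{-m}\cdot\ell_m}\,\ell_m+O(|z|),
\qquad z\in\real^3 .
\end{equation}
Thus $\la:=\max_m\|\si_m\|$ is of order $e^\theta$. Any three of the $\ell_m$ are
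linearly independent. Hence there is $c>0$ such that, for every $z$, the inequality
$|\ell_{-m}\cdot z|\geq c|z|$ fails for at most two values of $m$. For large $\theta$
we get $|\si_mz|\geq\la|z|/C$ for at least fourteen values of $m$, while always
$\la^{-1}|z|\leq|\si_mz|\leq\la|z|$. Therefore
$\prod_m|\si_mz|^2\geq\la^{24}|z|^{32}/C$, with $C$ independent of $\theta$. For
$z\neq0$ put
\[
d_m(z)=\log\big(\la^{-5/4}|\si_mz|^2/|z|^2\big).
\]
We now fix $\theta$ so large that $16\leq\la^{1/8}$, that
\begin{equation}\label{drift}
\sum_md_m(z)\geq1,\qquad|d_m(z)|\leq4\log\la\qquad\text{for all }z\neq0,
\end{equation}
and that $\si_m(S^1\setminus\I_{-m})\subset\I_m$, which is possible by (\ref{boost}).
By the usual ping-pong argument, a non-empty reduced word beginning with $\si_m$ maps
$\I_0$ into $\I_m$. So $\si_1,\dots,\si_8$ generate a free group $\Gamma$, and the arcs
$\ga\I_0$, $\ga\in\Gamma$, are pairwise disjoint. We write $n(\ga)$ for the word length
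and note that $\|\ga\|\leq\la^{n(\ga)}$.

\smallskip\noindent\emph{Step 2: Commuting measurements.}
Let $\mathcal R_j$ be the localization region of $F_{r_j}$ from Lemma
\ref{measurement}. We claim that, for large $J$, the regions $\ga\mathcal R_j$,
$\ga\in\Gamma$, $j\geq J$, are mutually spacelike. For equal $\ga$ this holds because
the discs $r_j\{|\vx-\vec a|\leq|\vec a|/10\}$ have mutual distances comparable to the
larger scale. For different $\ga$, we associate with a point $x$ the arc
$\I(x)=\{\nu:\ell_\nu\cdot x<0\}$. Then $\I(\ga x)=\ga\I(x)$, and $x-x'\in\cone$ implies
$\I(x)\subset\I(x')$. Points with non-empty, disjoint arcs are thus spacelike
separated. If $x\in\mathcal R_j$ and $j$ is large, then $|x^0|\leq|\vx|/10$ and the
angle between $\vx$ and $\vec a$ is at most $1/5$. Hence
$\emptyset\neq\I(x)\subset\I_0$, and the claim follows from Step 1.

Consider configurations $y=(y_{j,\ga})$, where $J\leq j\leq J'$, $\ga\in\Gamma$ and
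$y_{j,\ga}\in\real^3$. To a bounded Borel function $G$ of finitely many of these
variables we assign the operator
\[
\widehat G=\int G(y)\prod_{j,\ga}\al_\ga\big(F_{r_j}(y_{j,\ga})\big)\,d^3y_{j,\ga},
\]
where the product extends over the variables involved. The factors commute, so
$\EE\,G=(\Psi|\widehat G\Psi)$ is the expectation for a probability measure $\PP$. The
group acts on configurations by $(\si y)_{j,\ga}=y_{j,\si^{-1}\ga}$, and
\begin{equation}\label{shift}
\al_\si(\widehat G)=\widehat{G\circ\si^{-1}},\qquad\si\in\Gamma.
\end{equation}

\noindent\emph{Step 3: A maximum principle.}
Let $N_j$ be the largest integer with $\la^{N_j}\leq r_j^{1/4}$. We define
\begin{align*}
q_{j,\ga}(y)&=r_j^{1/64}\,\la^{-5n(\ga)/4}\,|\ga y_{j,\ga}|^2,\\
T(y)&=\max\big(\{1\}\cup\{q_{j,\ga}(y):J\leq j\leq J',\ n(\ga)\leq N_j\}\big).
\end{align*}
Let $\mathcal B$ be the event that $q_{j,\ga}>1$ for some $j$ and some $\ga$ with
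$n(\ga)=N_j$. By Lemma \ref{measurement}\,(b) and Markov's inequality,
\begin{equation}\label{bad}
\PP(\mathcal B)\leq C\sum_{j\geq J}16^{N_j}r_j^{1/64}\la^{-N_j/4}
\leq C\sum_{j\geq J}r_j^{-1/64}.
\end{equation}
Let $D_m(y)$ be the point of $[-4\log\la,4\log\la]$ nearest to
$\log T(\si_my)-\log T(y)$. We claim that, pointwise,
\begin{equation}\label{max}
\mathbf 1_{\{T>1\}}\leq\sum_mD_m+(1+64\log\la)\,\mathbf 1_{\mathcal B}.
\end{equation}
On $\mathcal B$ this is trivial. If $T(y)=1$, then all $D_m(y)\geq0$. In the remaining
case the maximum $T(y)$ is attained at some $(j,\ga)$ with $n(\ga)<N_j$. Then
$n(\si_m\ga)\leq n(\ga)+1\leq N_j$, and with $z=\ga y_{j,\ga}$ we get
\[
T(\si_my)\geq q_{j,\si_m\ga}(\si_my)\geq e^{d_m(z)}\,T(y).
\]
By (\ref{drift}), $D_m(y)\geq d_m(z)$ and $\sum_mD_m(y)\geq1$. This proves (\ref{max}).

Since $D_m\circ\si_m^{-1}=-D_{-m}$, relation (\ref{shift}) gives
\begin{equation}\label{anti}
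\EE(D_m+D_{-m})=(\Psi|\widehat D_m\Psi)-(\Psi|\al_{\si_m}(\widehat D_m)\Psi).
\end{equation}
The function $D_m$ involves only variables with $\|\ga\|\leq\la r_j^{1/4}$. For these
$\ga$ the region $\ga^{-1}\mco_\rho$ lies within distance $C\rho r_j^{1/4}$ of the
origin. For fixed $\rho$ and large $J$ it is therefore spacelike to $\mathcal R_j$, so
that $\widehat D_m\in\mfa(\mco_\rho)'$. Moreover $\|\widehat D_m\|\leq4\log\la$. By
(\ref{tail}), expression (\ref{anti}) tends to zero as $J\to\infty$, uniformly in $J'$
and $A$. Together with (\ref{bad}) and (\ref{max}) this yields $\PP(T>1)\to0$.

If $T(y)=1$, then the variables belonging to the unit $e\in\Gamma$ satisfy
$|y_{j,e}|\leq r_j^{-1/128}$ for all $j$. Consequently
$\EE\exp(it\sum_jy^i_{j,e})\to1$. By Lemma \ref{measurement}\,(a) this expectation
differs from $(\Psi|e^{itS}\Psi)$ by at most $C|t|\sum_{j\geq J}r_j^{-1/4}$. Thus
$(\Psi|e^{itS}\Psi)\to1$, with the required uniformity. \eop

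\pfof{Theorem \ref{ergthm}} All limits below are uniform in $A\in\K$. Let $s=2$. As
$\real^2\setminus\{0\}$ is connected, a real $k\in C_0^\infty(\real^2\setminus\{0\})$
with $\int k=0$ is the divergence of a vector field compactly supported in this set. By
a partition of unity, $k$ is a finite sum of functions $\pa_ih$ as in Proposition
\ref{key}. Any two of the corresponding operators satisfy $\|[S,S']\|\leq C4^{-J}$, by
(\ref{comm}). Since $\|e^{i(X+X')}-e^{iX}e^{iX'}\|\leq\|[X,X']\|$, we obtain
\begin{equation}\label{sum}
\exp\Big(it\sum_{j=J}^{J'}A_{r_j}[k]\Big)\to I\quad\text{strongly as }J\to\infty,
\end{equation}
uniformly in $J'$. Whenever the sum in (\ref{sum}) is uniformly bounded, it tends to
zero strongly, as one sees by fixing a small $t>0$.

Take a real $k_0\in C_0^\infty(\real^2\setminus\{0\})$ of integral one, and
$k=k_0(\cdot/2)/4-k_0$. The sum is then equal to $A_{r_{J'+1}}[k_0]-A_{r_J}[k_0]$. Hence
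$A_{r_J}[k_0]$ converges strongly. The limit commutes with $\mfa$, so it has the form
$\om_0(A)I$. The choice $J'=J$ shows that $A_{r_J}[k]\to0$ for every $k$ of integral
zero as above. As $\|A_r[k]\|\leq\|A\|\|k\|_1$, the assertion follows along the
sequence $r_J$ for all $k\in L^1$, uniformly on compact subsets of $L^1$. The dilates of
$k$ by factors in $[1,2]$ form such a subset, so it holds for $r\to\infty$.

For $s\geq3$, the bound $\|A_r[\pa_ih]P_E\|\leq Cr^{1-s/2}$ and (\ref{parts}) show that
$A_rP_E$ converges in norm at the stated rate. The strong limit of $A_r$ is again
scalar. The same bound gives $A_r[k]P_E\to0$ for test functions of integral zero, and
we conclude by density. \eop

\section{The Vacuum Structure}\label{vacuum}

We first pass from averages to individual translates. The use of Lorentz
transformations close to the identity is related to an observation of Buchholz,
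recorded as Lemma 2.3 in \cite{Dy1}.\medskip

\pfof{Theorem \ref{main}\,(a)} Let $\om\in\T_E$ be a state and let $k$ be a probability
density on $\real^s$. By (\ref{smooth}) and the uniformity in Theorem \ref{ergthm}, the
states $\int d^sx\,k(\vx)\om_{r\vx}$ converge in every seminorm $\|\cdot\|_\mco$. The
limit is a locally normal state which extends $\om_0$ from $\mfd$. It is therefore
independent of $\om$ and $k$, and we keep the symbol $\om_0$ for it. Replacing $\om$ by
its transforms, with $k$ radial, we see that $\om_0$ is invariant under translations
and rotations.

Fix $\mco$ centered at the origin and put $G(x)=\|\om_x-\om_0\|_\mco$. By Lemma
\ref{gradient},
\[
\av_{|\vx|\leq R}\Big\|\om_{\vx}-\av_{|\vy|\leq\eps R}\om_{\vx+\vy}\Big\|_\mco
\leq C\eps\qquad(R\geq1).
\]
For fixed $\vx/R$ the inner mean tends to $\om_0$ as $R\to\infty$. Since $\eps$ is
arbitrary,
\begin{equation}\label{mean}
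\lim_{R\to\infty}\av_{|\vx|\leq R}G(0,\vx)=0 .
\end{equation}

Next we show the following implication, for sequences $t_n$ and $\rho_n\to\infty$.
\begin{itemize}
\item[$(*)$] If, for each $0<\eta<1$, the mean of $G(t_n,\cdot)$ over the shell
$(1+\eta)\rho_n\leq|\vx|\leq(1+2\eta)\rho_n$ tends to zero, then
$\sup_{|\vx|=\rho_n}G(t_n,\vx)\to0$.
\end{itemize}
By Lemma \ref{gradient} and the Cauchy--Schwarz inequality along rays, the mean over
this shell differs from the mean over the sphere $|\vx|=\rho_n$ by at most
$C\eta^{1/2}$. So the spherical means tend to zero. For a rotation $\Lambda$ we have
$|G(\Lambda x)-G(x)|\leq\|\om\circ\al_\Lambda-\om\|$, and the right-hand side tends to
zero as $\Lambda$ approaches the identity. Thus $G$ is equicontinuous in the angular
variables, and $(*)$ follows.

By (\ref{mean}) and $(*)$, $\|\om_{\vx}-\om_0\|_\mco\to0$ as $|\vx|\to\infty$. This
extends to all normal states by density, and it holds uniformly on norm compact sets of
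them. A boost $\Lambda$ leaves some $\vec e\neq0$ fixed, because $s\geq2$. Hence
\[
\om_0\circ\al_\Lambda=\lim_{\rho\to\infty}\om\circ\al_{\rho\vec e}\circ\al_\Lambda
=\lim_{\rho\to\infty}(\om\circ\al_\Lambda)_{\rho\vec e}=\om_0,
\]
and $\om_0$ is Poincar\'e invariant. A point with $|\vx|\geq(1+\eta)|x^0|$ has the form
$x=\Lambda(0,\vy)$, with $\Lambda$ in a compact set depending on $\eta$. Then
$G(x)\leq\|(\om\circ\al_\Lambda)_{\vy}-\om_0\|_{\widetilde\mco}$ for a fixed double
cone $\widetilde\mco$, and so $G(x)\to0$ at infinity in this region. The hypothesis of
$(*)$ now holds whenever $|t_n|\leq\rho_n$. This proves (a) for $\om\in\T_E$, and by
density for all normal states. \eop

We turn to the set $\V_E$. By the bipolar theorem, a state $\om$ is in the weak$^*$
closure of $\T_{E',1}$ if and only if $|\om(Z)|\leq\|P_{E'}ZP_{E'}\|$ for all
$Z\in\mfa$. For a state this is equivalent to
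\begin{equation}\label{access}
Z=Z^*\in\mfa,\quad P_{E'}ZP_{E'}\geq0\qquad\Longrightarrow\qquad\om(Z)\geq0 .
\end{equation}
Because $\|P_{E'}(Z(x)-Z)P_{E'}\|\leq C|x|\|Z\|$, such states are determined by their
values on $\mfd$. For $\om\in\V_E$ and $Z\in\mfd$ we have
$\om(Z)=\om(Z_\rho)$.

\begin{lemma}\label{central}
Let $\om\in\V_E$ have the GNS representation $(\pi,\Omega)$.
\begin{enumerate}
\item[(a)] For $A=A^*\in\mfd$, $\pi(A_\rho)$ converges strongly to a central element
$\bar A$ of $\pi(\mfa)''$. For smooth $\chi$, $\om(\chi(A_\rho))$ converges to
$(\Omega|\chi(\bar A)\Omega)$ uniformly on $\V_E$. In particular, the limit is an
affine, continuous function of $\om$.
\item[(b)] $\om\in\Ex_E$ if and only if $\bar A=\om(A)I$ for all $A=A^*\in\mfd$. The
set $\Ex_E$ is compact.
\item[(c)] If $\om$ is locally normal, it is a vacuum state. If in addition
$\om\in\Ex_E$, it is pure.
\end{enumerate}
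\end{lemma}
\pf (a) Letting $R\to\infty$ in (\ref{poincare}), and using invariance of $\om$, we get
$\om((A_\rho-A_{\rho'})^2)\leq C/\rho$ for $\rho'\geq\rho$. So $\pi(A_\rho)\Omega$
converges. As $\|[A_\rho,Z]\|\to0$ for $Z\in\mfa$, the operators $\pi(A_\rho)$ converge
strongly to a central element. Lemma \ref{chain}\,(b) gives the uniform error bound
$C\rho^{-1/2}$.

(b) Suppose that all $\bar A$ are scalar, and that $\om'\in\V_E$ is dominated by a
multiple of $\om$. Then $\om'((A_\rho-\om(A))^2)\to0$. Hence $\om'(A)=\om(A)$, and $\om$
is extremal. Conversely, let $\om$ be extremal. Take smooth $\chi_1,\chi_2>0$ with
$\chi_1^2+\chi_2^2=1$ and $\chi_1$ strictly increasing. Then $\om=\om^1+\om^2$, where
\[
\om^l(Z)=\lim_{\rho\to\infty}\om\big(\chi_l(A_\rho)Z\chi_l(A_\rho)\big)
=(\Omega|\chi_l(\bar A)^2\pi(Z)\Omega).
\]
These functionals are invariant under space translations, since
$\|A_\rho(\vx)-A_\rho\|\to0$. Let $E<E''<E'$ and $P_{E'}ZP_{E'}\geq0$. By Lemma
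\ref{chain}\,(c), $P_{E''}\chi_l(A_\rho)Z\chi_l(A_\rho)P_{E''}\geq-C/\rho$, and so
$\om^l(Z)\geq0$. By (\ref{access}), $\om^l$ is a multiple of an element of $\V_E$.
Extremality now implies that $\chi_1(\bar A)^2$, and hence $\bar A$, is scalar. Finally,
$\Ex_E$ is the common zero set of the continuous functions
$\om\mapsto(\Omega|\bar A^2\Omega)-\om(A)^2$.

(c) By Lemma \ref{basic}\,(c), $\om(\pa_0A)=\om(\pa_0A_\rho)\to0$. So $\om$ is invariant
under all translations. By local normality $\pi(\mfd)\Omega$ is dense, and the GNS
translations $U_\pi$ are strongly continuous. Let $B=A(f)$, where $f$ is a Schwartz
function such that $B$ lowers some $H_w$, $w\in\cone$, by a fixed positive amount. For
large $n$, any product of $n$ translates of $B$ annihilates $P_{E+1}$. Put
$Q_R=\av_{|\vx|\leq R}(B^*B)(\vx)$. By locality, $Q_R^n$ differs from the mean of
$B(\vx_1)^*\cdots B(\vx_n)^*B(\vx_n)\cdots B(\vx_1)$ by $o(1)$ in norm. Hence
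\[
\om(B^*B)^n=\om(Q_R)^n\leq\om(Q_R^n)\leq\|P_{E+1}Q_R^nP_{E+1}\|\to0 .
\]
Every point outside $\cone$ has $w\cdot p<0$ for some $w\in\cone$, so this is the
spectrum condition.

If $\om\in\Ex_E$, then by (b) every invariant vector is a multiple of $\Omega$. Purity
follows by the standard argument. For $Z=Z^*\in\pi(\mfa)'$, the function
\[
(Z\Omega|U_\pi(x)\pi(A)\Omega)=(U_\pi(x)\pi(A^*)\Omega|Z\Omega)
\]
is bounded and has Fourier support in $\cone\cap(-\cone)$. So it is constant,
$Z\Omega$ is invariant, and $Z$ is scalar. \eop

\pfof{Theorem \ref{main}\,(b)} By construction $\om_0\in\V_E$ for every
$E\geq\inf\mathrm{sp}\,H$. Let $\Psi$ be a unit vector of bounded energy. We apply
(\ref{poincare}) with $\rho'=\eps R$. For fixed $\vx/R$, Theorem \ref{ergthm} gives
$A_{\eps R}(\vx)\Psi\to\om_0(A)\Psi$. Therefore
\[
\om_0\big((A_\rho-\om_0(A))^2\big)
=\lim_{R\to\infty}\av_{|\vx|\leq R}\|(A_\rho(\vx)-\om_0(A))\Psi\|^2
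\leq C(\eps^2+1/\rho)
\]
for every $0<\eps<1$. By Lemma \ref{central}, $\om_0$ belongs to $\Ex_E$ and is a pure
vacuum state. Poincar\'e invariance was shown above. \eop

Connectedness rests on an intermediate value property. The underlying reason is that a
function with square integrable gradient cannot jump.

\begin{proposition}\label{interval}
Let $s=2$ and $A=A^*\in\mfd$. Then $\{\om(A):\om\in\Ex_E\}$ is an interval.
\end{proposition}
\pf Suppose not. Changing the sign of $A$ if necessary, we find an interval
$\Delta=(c_1,c_2)$ which does not meet this compact set, and $\om_1\in\Ex_E$ with
$\om_0(A)\leq c_1<c_2\leq\om_1(A)$. By Lemma \ref{central} and the Krein--Milman
theorem,
\begin{equation}\label{gap}
\lim_{\rho\to\infty}\om(\chi(A_\rho))=0\qquad\text{for all }\om\in\V_E,\
\chi\in C_0^\infty(\Delta).
\end{equation}

\noindent\emph{Step 1: For $\chi\in C_0^\infty(\Delta)$ there is $E'>E$ such that
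$\|\chi(A_r)P_{E'}\|\leq1/2$ for all large $r$.}
Otherwise there are $E_n\searrow E$, $R_n\to\infty$ and unit vectors
$\Psi_n\in P_{E_n}\hil$ with $\|\chi(A_{R_n})\Psi_n\|>1/2$. Consider the $C^*$-algebra
of bounded operator sequences modulo null sequences. By (\ref{comm}), the unit and the
sequences $(A_{R_n}[k])_n$, with $k\in L^1(\real^2)$ real, generate a commutative
subalgebra. Each of its characters has the form $(A_{R_n}[k])_n\mapsto\int k\Phi$, with
a real function $\Phi$, $\|\Phi\|_\infty\leq\|A\|$. The limit of the states
$(\Psi_n|\cdot\,\Psi_n)$ along a free ultrafilter $\mathcal U$ thus defines a random
function $\Phi$. By assumption,
\begin{equation}\label{contra}
\EE\,\Big|\chi\Big(\int g\Phi\Big)\Big|^2\geq1/4 .
\end{equation}
The regularization $\Phi_\eps(\vx)=\int d^2y\,g(\vy)\Phi(\vx+\eps\vy)$ corresponds to
the sequence $A_{\eps R_n}(R_n\vx)$. Estimate (\ref{fluct1}), with $\rho=\eps R_n$ and
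$R=LR_n$, gives
\[
\EE\int_{|\vx|\leq L}d^2x\,|\nabla\Phi_\eps|^2\leq C\qquad\text{for all }\eps\leq1\leq L.
\]
By Fatou's lemma, $\nabla\Phi\in L^2(\real^2)$ almost surely.

The states $\om^L(Z)=\lim_{\mathcal U}\av_{|\vx|\leq LR_n}(\Psi_n|Z(\vx)\Psi_n)$ belong
to $\V_E$. For $\psi\in C_0^\infty(\Delta)$, estimate (\ref{poincare}) and Lemma
\ref{chain}\,(b) imply
\[
\Big|\om^L(\psi(A_\rho))-\EE\av_{|\vx|\leq L}\psi(\Phi_\eps(\vx))\Big|
\leq C(\eps+\rho^{-1/2}).
\]
We let $\rho\to\infty$, using (\ref{gap}), and then $\eps\to0$. It follows that, almost
surely, $\Phi(\vx)\notin\Delta$ for almost all $\vx$.

Let $\Theta$ be a smooth function with $\Theta'\in C_0^\infty(\Delta)$, equal to $0$ to
the left of $\Delta$ and to $1$ to its right. By the chain rule for Sobolev functions,
$\nabla\Theta(\Phi)=\Theta'(\Phi)\nabla\Phi=0$. So either $\Phi\leq c_1$ almost
everywhere, or $\Phi\geq c_2$ almost everywhere. As $g\geq0$, we get
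$\int g\Phi\notin\Delta$ almost surely. This contradicts (\ref{contra}).

\smallskip\noindent\emph{Step 2: Summation over scales.}
Choose $\chi\in C_0^\infty(\Delta)$ equal to one on the support of $\Theta'$. Take $E'$
from Step 1 and $E<E''<E'$. Inserting $P_{E'}+(I-P_{E'})$ between the factors of
$\Theta'(A_r)=\chi(A_r)\Theta'(A_r)$ and using Lemma \ref{chain}\,(c), we obtain for
large $r$
\[
\|\Theta'(A_r)P_{E''}\|\leq\tfrac12\|\Theta'(A_r)P_{E''}\|+C/r .
\]
Thus $\|P_{E''}\Theta'(A_r)\|\leq C/r$. By (\ref{parts}) and (\ref{comm}), the operator
$r\,dA_r/dr$ is uniformly bounded and commutes with $A_r$ up to $Cr^{-2}$. Lemma
\ref{chain}\,(a) then gives
\[
\Big\|\frac{d}{dr}P_{E''}\Theta(A_r)P_{E''}\Big\|\leq Cr^{-2}.
\]
By Theorem \ref{ergthm}, $\Theta(A_r)$ tends strongly to $\Theta(\om_0(A))I=0$. Hence
$\|P_{E''}\Theta(A_r)P_{E''}\|\leq C/r$, and $\om_1(\Theta(A_r))\to0$. But by Lemma
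\ref{central} this limit equals $\Theta(\om_1(A))=1$, a contradiction. \eop

\pfof{Theorem \ref{main}\,(c)} We already know that $\Ex_E$ is compact and contains
$\om_0$. If $s\geq3$ and $\om\in\V_E$, then
$|\om(A)-\om_0(A)|=|\om(A_r)-\om_0(A)|\leq Cr^{1-s/2}$ by Theorem \ref{ergthm}. So
$\om=\om_0$.

Let $s=2$. The functions $\om\mapsto\om(A)$, $A=A^*\in\mfd$, form a real vector space
which contains the constants and separates the points of $\Ex_E$. By Lemma
\ref{central}, $\om(A_\rho^2)\to\om(A)^2$ uniformly on $\Ex_E$. The uniform closure of
this space is therefore an algebra, and by the Stone--Weierstrass theorem it contains
all real continuous functions. If $\Ex_E$ were disconnected, one of our functions would
be within $1/4$ of the indicator function of a non-trivial open and closed subset. This
is excluded by Proposition \ref{interval}. \eop

\pfof{Corollary \ref{criterion}} Under Condition $\Cs$ the restrictions of
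$\T_{E,1}$ to a local algebra form a norm precompact set. So accessible states are
locally normal, and Lemma \ref{central}\,(c) gives the first assertion. Clearly (a)
implies (b) and (c). If (a) fails, then by the Krein--Milman theorem some $\Ex_E$ has
more than one point. A connected, compact Hausdorff space with more than one point has
no isolated points and is uncountable. So (b) and (c) fail. \eop

\section{Examples from Massless Free Field Theory}\label{free}

Let $\phi$ be the massless scalar free field on Fock space, with time zero momentum
$\dot\phi$ and vacuum state $\om_0$. For $s=2$ it is known that the vacua obtained by
shifting $\phi$ by a constant are not separated by an infinite energy barrier, but the
model also has singular phase space properties; see \cite{BW,BP} and the Conclusions of
\cite{Dy2}. We cure the latter defect by making the field periodic.\medskip

\pfof{Theorem \ref{examples}\,(a)} Let $s=2$ and
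\[
\mfa(\mco)=\Big\{e^{i\phi(F)}\,:\,F\in C_0^\infty(\mco)\text{ real},\
\int F\in\mathbb Z\Big\}''.
\]
This net is local and Poincar\'e covariant. It is irreducible, because the functions
with $\int F=0$ already give a dense set of single-particle vectors. The shifts
$\phi\mapsto\phi+c$, $c\in\real/2\pi\mathbb Z$, define automorphisms $\beta_c$, and the
states $\om_0\circ\beta_c$ are distinct pure vacua. In two dimensions there are real
test functions $u_n$, equal to one for $|\vx|\leq n$, with $\|\nabla u_n\|_2\to0$. On
$\mfa(\mco_n)$ we have $\beta_c=\mathrm{Ad}\,e^{ic\dot\phi(u_n)}$. The vector
$e^{-ic\dot\phi(u_n)}\Omega$ has mean energy $c^2\|\nabla u_n\|_2^2/2\to0$. Hence
$\om_0\circ\beta_c\in\Ex_0$.

To verify Condition $\Cs$, we approximate $\Xi_E(B)=P_EBP_E$, $B\in\mfa(\mco_\rho)$, in
norm by maps of finite rank. We use the following result of \cite{BP}, in the form
presented in Section~2 of \cite{Dy2}, where the dimension enters only through its
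hypothesis. Let $\LL^\pm$ be projections on subspaces of the single-particle space
which are invariant under complex conjugation in configuration space, and let $Q_E$
project on $|\vp|\leq E$. If $|\vp|^{-1/2}Q_E\LL^\pm$ are of trace class, then $\Xi_E$
is a norm convergent sum of rank-one maps on the von Neumann algebra generated by the
Weyl operators $W(f^++if^-)$, with real $f^\pm$ in the range of $\LL^\pm$.

Let $\mathfrak N\subset\mfa(\mco_\rho)$ be generated by the $e^{i\phi(F)}$ with
$\int F=0$. The relevant subspaces are spanned by $f^\pm=|\vp|^{\mp1/2}\tilde h^\pm$,
where $h^\pm$ are supported in $|\vx|\leq\rho$ and $\int h^+=0$. Expanding
$\tilde h^\pm$ into Taylor series, we have, up to normalization,
\[
|\vp|^{-1/2}Q_Ef^\pm=\sum_\kappa\frac{(i\vp)^\kappa}{\kappa!}\,
|\vp|^{-1/2\mp1/2}\,\mathbf 1_{\{|\vp|\leq E\}}\int d^2x\,\vx^{\,\kappa}h^\pm(\vx).
\]
For the upper sign the term $\kappa=0$ is absent, so all terms are square integrable.
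Multiplying $\vx^{\,\kappa}$ by a fixed smooth cutoff and using Plancherel's theorem, we
get $|\int\vx^{\,\kappa}h^\pm|\leq C^{|\kappa|+1}\|f^\pm\|$. Both operators are thus of
trace class, and every $\Xi_E$ can be approximated on $\mathfrak N$.

Fix $n\geq\rho$. The operator $\dot\phi(u_n)P_E$ is bounded, so
$\|\Xi_E(\beta_c(B)-B)\|\leq C|c|\|B\|$. By Fej\'er's theorem it suffices to approximate
$\Xi_E$ on each Fourier component of $\mfa(\mco_\rho)$ with respect to $\beta$. The
$l$-th component is $W^l\mathfrak N$, where $W=e^{i\phi(F_0)}\in\mfa(\mco_\rho)$ and
$\int F_0=1$. The difference $W^lHW^{-l}-H$ is a linear combination of $I$ and
$\phi(\pa_0F_0)$, which is bounded on $P_E\hil$. Hence $\|P_EW^l(I-P_{E'})\|\to0$ as
$E'\to\infty$. So $\Xi_E(W^lB)$ is approximated by $P_EW^l\,\Xi_{E'}(B)P_E$, uniformly
for $B$ in the unit ball of $\mathfrak N$, and the claim follows. \eop

The next example is of the kind introduced in \cite{BW}.\medskip

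\pfof{Theorem \ref{examples}\,(b)} In the same net, take
$u(\vx)=\sin\log\log(e+|\vx|^2)$, so that $\nabla u\in L^2(\real^2)$. We may assume
$0\leq u_n\leq1$. Then $\nabla(uu_n)\to\nabla u$ in $L^2$. Let
$V_n=e^{i\dot\phi(uu_n)}=W(\xi_n)$ and let $\beta=\lim\mathrm{Ad}\,V_n$. This
automorphism preserves the algebras of double cones. The operator $V_nU(x)V_n^*$ equals
$W((1-e^{ip\cdot x})\xi_n)U(x)$, multiplied by a phase with argument
$\pm\int|\xi_n|^2\sin(p\cdot x)$. As $|\vp|^{1/2}\xi_n$ converges in $L^2$, these
unitaries converge strongly, locally uniformly in $x$. The limit is a continuous
representation $U'$ of the translations with spectrum in $\cone$, and
$U'(x)\beta(B)U'(x)^*=\beta(B(x))$. So $\beta$ is an irreducible representation of
positive energy. However,
$\om_0(\beta(W(\vx)))=e^{iu(\vx)}\om_0(W)+o(1)$ for $W=e^{i\phi(F_0)}$, and this has no
limit as $|\vx|\to\infty$. \eop

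\pfof{Theorem \ref{examples}\,(c)} We use only the existence of a local
$A\in\ker\om_0$, $\|A\|\leq1$, such that the energy spectrum of $A\Omega$ reaches down
to zero; for example $A=\sin\phi(F_0)$. Given $N$, there is $B=A(f)$ with energy transfer
in $[-1/N,1/N]$ and $c:=\om_0(B^*A)\neq0$. By Theorem \ref{main}\,(a),
$(B^*A)(\vx)\to cI$ weakly. Letting first $\vx_1$, then $\vx_2$, and so on, tend to
infinity, we obtain
\[
\big(B(\vx_1)\cdots B(\vx_N)\Omega\,\big|\,A(\vx_1)\cdots A(\vx_N)\Omega\big)\to c^N .
\]
The vector on the left has energy at most one. Thus for $E=1$ the supremum in
(\ref{flat}) is at least $(|c|/\|B\|)^N$, for every $N$ and every $\delta$. \eop

\section{Conclusions}

Locality, positivity of energy and Poincar\'e covariance suffice to attach a
distinguished pure vacuum to an irreducible theory in two or more space dimensions.
For $s=2$ Lorentz covariance is indispensable, and other vacua can be accessible, but
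only as members of a connected family which contains the distinguished one. The
restriction $s\geq2$ is natural, since soliton sectors in one dimension have different
vacua at the two ends of space \cite{Fr}.

One question remains open. Under Condition $\Cf$, states of bounded energy approach
$\om_0$ also in timelike directions \cite{Dy3}. We have not proved this for $s=2$
without further assumptions. The obstacle is that relation (\ref{tail}), on which
Proposition \ref{key} depends, says nothing about observables deep inside the forward
lightcone.

\appendix
\section{Proof of Lemma \ref{fluct}}\label{appA}

Let $L=R/\rho\geq1$. Choose $d$, independent of $\rho\geq1$, so large that translates of
$\mathrm{supp}\,h$ by points at mutual distance at least $d$ are disjoint, and that the
corresponding operators $A_\rho[\pa_ih](\rho\vx)$ commute. Let $\vx_1,\dots,\vx_n$ be the
points of a lattice $\vec b+d\,\mathbb Z^s$ in the ball of radius $L$. Then
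$n\leq CL^s$. Put $Y_l=A_\rho[\pa_ih](\rho\vx_l)$ and
$\langle c,Y\rangle=\sum_lc_lY_l$ for $c\in\real^n$.

By (\ref{parts}), $\langle c,Y\rangle=\pa_iZ$, with $Z$ as in Lemma \ref{basic} and
$\|u\|_2^2=\rho^{2-s}\|h\|_2^2|c|^2$. Hence
\begin{equation}\label{A1}
\langle c,Y\rangle\leq C_1(H+|c|^2).
\end{equation}
The operator $\langle c,Y\rangle$ is also itself of the form $Z$, with
$\|u\|_2^2\leq C\rho^{-2}|c|^2$. By Lemma \ref{basic}\,(a),
\begin{equation}\label{A2}
e^{i\langle c,Y\rangle}He^{-i\langle c,Y\rangle}\leq
H-\pa_0\langle c,Y\rangle+C\rho^{-2}|c|^2 .
\end{equation}
For $y\in\real^n$ let
$M(y)=(\rho/2\pi)^{n/4}\exp(-\frac{\rho}{4}\sum_l(y_l-Y_l)^2)$, and let
$Q=\sum_l\|Y_l\Psi\|^2$. Gaussian integration gives
\[
\int d^ny\,(M(y)\Psi|\langle y,Y\rangle M(y)\Psi)=Q,\qquad
\int d^ny\,|y|^2\|M(y)\Psi\|^2=Q+n/\rho .
\]
By Plancherel's theorem, $\int d^ny\,\|H^{1/2}M(y)\Psi\|^2$ is the mean of
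$\|H^{1/2}e^{-i\langle c,Y\rangle}\Psi\|^2$ over independent, centered Gaussian
variables $c_l$ of variance $\rho/4$. By (\ref{A2}) it is at most $E+Cn/\rho$.

We now set $c=\kappa y$ in (\ref{A1}), take the expectation in $M(y)\Psi$ and integrate
over $y$. The result is
\[
\kappa Q\leq C_1\big(E+Cn/\rho+\kappa^2(Q+n/\rho)\big).
\]
The choice $\kappa=1/(2C_1)$ yields $Q\leq C(1+L^s/\rho)$. Integrating over
$\vec b\in[0,d)^s$ and dividing by $L^s\geq L^2$, we obtain (\ref{fluct1}). \eop

\section{Proof of Lemma \ref{measurement}}\label{appB}

Let $B=A_r[h]$ and $\tau=r^{1/2}$. We define the self-adjoint operators
\[
v_0=\frac r\tau\big(B(\tau e_0)-B\big),\qquad v_i=r\pa_iB=-A_r[\pa_ih],\qquad
v(w)=\sum_{\mu=0}^2w^\mu v_\mu .
\]
They are localized as stated in the lemma. By (\ref{comm}),
$\|[v_\mu,v_\nu]\|\leq C\eps^2$, where $\eps=r^{-1/4}$.

The measurement is of the Arthurs--Kelly type \cite{AK}. Let $\zeta(p)$ be the multiple
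of $e^{-\eps^2|p|^2}$ which is normalized in $L^2(\real^3)$, and put
\[
M(y)=(2\pi)^{-3/2}\int d^3p\,e^{ip\cdot y}e^{-iv(p)}\zeta(p),\qquad F_r(y)=M(y)^*M(y).
\]
By Plancherel's theorem, $(V\Phi)(y)=M(y)\Phi$ defines an isometry
$V:\hil\to L^2(\real^3,\hil)$. Thus $\int F_r=I$. Multiplication by $w\cdot y$
corresponds to $i\sum_\mu w^\mu\pa/\pa p^\mu$ applied to $e^{-iv(p)}\zeta(p)$. By
Duhamel's formula,
\[
\Big\|i\sum_\mu w^\mu\frac{\pa}{\pa p^\mu}e^{-iv(p)}-e^{-iv(p)}v(w)\Big\|
\leq C\eps^2|p||w|.
\]
Since $\||p|\zeta\|_2\leq C/\eps$ and $\|\nabla\zeta\|_2\leq C\eps$, we obtain
\begin{equation}\label{B1}
\|(w\cdot y)V-Vv(w)\|\leq C\eps|w| .
\end{equation}
Another application of Duhamel's formula gives
$\|e^{iw\cdot y}V-Ve^{iv(w)}\|\leq C\eps|w|$. For $w=-te_i$ this proves (a).

To prove (b), let $\Lambda=\|\ga\|=\|\ga^{-1}\|\in[1,r^{1/4}]$ and
$\Phi=U(\ga)^{-1}\Psi$. Let $w=\ga^{-1}k$, where $k$ is one of the vectors
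$e_0,e_0+e_1,e_0+e_2$. Then $w\in\cone$, $|w|\leq C\Lambda$ and
$k\cdot\ga y=w\cdot y$. These three vectors form a basis. In view of (\ref{B1}) and of
$\eps\Lambda\leq1$, it therefore suffices to show that
\begin{equation}\label{B2}
\|v(w)\Phi\|\leq C\Lambda^{1/2}.
\end{equation}
By covariance and the spectrum condition,
\[
\|(1+H_w)^{3/2}\Phi\|\leq C,\qquad\|(1+H)^{3/2}\Phi\|\leq C\Lambda^{3/2}.
\]
We denote by $\widetilde Z=\tau^{-1}\int_0^\tau dt\,Z(te_0)$ the time average and put
$Y=r\pa_w\widetilde B=w^0v_0+\sum_iw^i\widetilde v_i$. The operators $B$ and $v_i$ are of
the form considered in Lemma \ref{basic}, with $\|u\|_2\leq C/r$. Time translations
commute with $H_w$, so part (b) of that lemma gives
\begin{align*}
\pm Y&\leq C\Lambda^{1/2}(1+H_w),\\
\pm\pa_wY&=\pm\Big(w^0\frac r\tau\big(\pa_wB(\tau e_0)-\pa_wB\big)
+\sum_iw^i\pa_w\widetilde v_i\Big)\leq C\Lambda^{3/2}\tau^{-1}(1+H_w).
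\end{align*}
As $\Lambda\leq\tau$, estimate (\ref{cube}) yields $\|Y\Phi\|\leq C\Lambda^{1/2}$.
Finally, by Lemma \ref{basic}\,(c),
\[
\|(v(w)-Y)\Phi\|\leq C\Lambda\tau\max_i\sup_t\|\pa_0v_i\,e^{-itH}\Phi\|
\leq C\Lambda^{5/2}r^{-1/2}\leq C\Lambda^{1/2}.
\]
This proves (\ref{B2}). \eop

\end{document}
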